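\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\textbf{A Short Proof That Narrow Proofs May Be Maximally Long}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Atserias, Lauria, and Nordstr\"om that some $3$-CNF formulas with $n$ variables and resolution refutations of width $w$ need size $n^{\Omega(w)}$ in resolution, polynomial calculus resolution (PCR), and Sherali-Adams. The proof covers the whole original parameter range and every field, and it imports no width, degree, or rank lower bound. In particular, the appeal to Razborov's degree bound for the pigeonhole principle is replaced by a half-page induction.
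\end{abstract}

\section{Introduction}

A basic way to look for a resolution refutation of a formula with $n$ variables is to derive all the clauses that can be derived within width $w$. This takes time $n^{O(w)}$, and similar searches exist for algebraic proofs of bounded degree. It is natural to ask whether a formula with a narrow refutation always has a refutation far smaller than this bound. The answer is known to be negative. The purpose of this paper is to prove it from first principles in a few pages.

\subsection{Background}

Ben-Sasson and Wigderson~\cite{BW01} showed that large resolution width forces large size, and Impagliazzo, Pudl\'ak, and Sgall~\cite{IPS99} proved the analogous result for degree in polynomial calculus. Neither relation can give more than $2^{O(w)}$ from a width or degree bound of $w$. The bound $n^{\Omega(w)}$ was obtained by Atserias, Lauria, and Nordstr\"om~\cite{ALN16}, who also deduced that the analysis of clause-learning SAT solvers in~\cite{AFT11} is essentially optimal. Their formulas are pigeonhole principles, relativized in the sense of~\cite{Kra04,DR03}, and their random restriction builds on~\cite{AMO13}. Lauria and Nordstr\"om~\cite{LN15} extended the method to sums-of-squares, for $4$-CNF formulas and $w\le n^{\delta}$ with some constant $\delta>0$.

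These arguments reduce size to degree, and then rely on a degree lower bound proved elsewhere. For PCR, the bound used in~\cite{ALN16} is Razborov's theorem on the pigeonhole principle~\cite{Raz98}. Its original proof and the simplification in~\cite{IPS99} both describe the low-degree consequences explicitly, through a combinatorial process called the pigeon dance. Other routes to a linear degree bound use expander graphs and reduction operators~\cite{AR03,MN15} or, over $\mathbb F_2$, the homology of chessboard complexes~\cite{Bra26}.

\subsection{Our results}

We reprove the main theorem of~\cite{ALN16} without using any outside result.

\begin{theorem}[\cite{ALN16}]\label{thm:main}
Fix $0<c<1/2$ and a positive integer function $w=w(n)=O(n^c)$. There is a family of $3$-CNF formulas $F_{n,w}$, with $O(n)$ variables and $O(wn)$ clauses, that has both of these properties:
\begin{enumerate}\itemsep=0pt
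\item A single resolution refutation of $F_{n,w}$ achieves size $n^{O(w)}$, width $O(w)$, and space $O(w)$.
\item Refuting $F_{n,w}$ takes size $n^{\Omega(w)}$ in resolution, in PCR over any field, and in Sherali-Adams.
\end{enumerate}
\end{theorem}

As in~\cite{ALN16}, the Sherali-Adams bound allows twin variables for negations. The simplification costs nothing in the exponents either (Proposition~\ref{prop:sharp}).

\subsection{Discussion of proof techniques}

We keep the overall plan of~\cite{ALN16}, which is to hit a relativized pigeonhole principle with a random restriction. Three changes make the proof simpler.

First, instead of choosing $k$ pigeons from a common pool, our formula gives each pigeon its own $m$ copies and chooses one of them. The restriction then acts independently on different pigeons, and its analysis comes down to the inequality $t2^{1-t}\le1$. No distinction between wide and narrow clauses is needed. Choosing one copy per block is a standard idea in lifting, and is combined with random restrictions in~\cite{dRGN21}, for example.

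Second, we never write down a restricted formula or translate between encodings. Every line of a refutation is read as a function of the positions of the $k$ pigeons. The extension variables then disappear, and so do all axioms except those forbidding a collision. One linear functional disposes of both resolution and Sherali-Adams, in place of a game for the former and consistent families of distributions for the latter. This functional is not new. It encodes the random-matching solution behind the rank bound of~\cite{DMR09}, and the closed form we use is due to Potechin and Zhang~\cite{PZ22}.

The third change is our main contribution. For PCR we need to know that when a combination of collisions happens to have low degree, it is a combination of low-degree collisions. The fact itself is implicit in~\cite{Raz98,IPS99}. We reduce it to a statement about a few pigeons and many holes, and prove that statement by removing one pigeon at a time. The argument needs no basis, monomial order, expander, or homology. It is related in spirit to Ziegler's decomposition of chessboard complexes~\cite{Zie94} and to the rook inductions in~\cite{Rii26}, and differences between two holes are also used to lower degree in~\cite{Bra26}. We have not seen this direct proof elsewhere.

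\subsection{Outline of this paper}

Section~\ref{sec:prelim} recalls the proof systems. Section~\ref{sec:res} defines the formulas and treats resolution. Section~\ref{sec:alg} treats PCR and Sherali-Adams and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:concl} contains some final remarks.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $A-i$ for $A\setminus\{i\}$. A clause is a disjunction of literals, viewed as a set. A $3$-CNF formula is a conjunction of clauses with at most three literals each, and these clauses are its \emph{axioms}. Our proof systems and measures are those of~\cite{ALN16}.

A \emph{resolution refutation} is a sequence of clauses ending with the empty clause $\bot$. Each clause is an axiom, a superset of an earlier clause (\emph{weakening}), or the resolvent $C\lor D$ of earlier clauses $C\lor x$ and $D\lor\overline x$. The \emph{size} is the number of clauses, and the \emph{width} is the largest number of literals in a clause. The \emph{space} is the largest number of clauses held at any step, counting the current clause and all earlier ones used at that step or later. The refutation is \emph{tree-like} if every line is used at most once.

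\emph{Polynomial calculus resolution (PCR)}~\cite{CEI96,ABRW02} works with polynomials over a field $\mathbb F$ in which $x$ and $\overline x$ are separate variables. Here $0$ means true and $1$ means false, and a clause is encoded as the product of its literals. A refutation starts from the encoded axioms and the \emph{logical axioms} $x^2-x$, $\overline x^2-\overline x$, and $1-x-\overline x$. It derives the polynomial $1$ by linear combinations and multiplications by a variable. Its size is the total number of monomials in its lines.

In \emph{Sherali-Adams}~\cite{SA90}, $1$ means true and $0$ means false. A clause is encoded as the sum of its literals minus $1$, where the negation of $x$ is written $1-x$. A refutation is an identity of real polynomials
\begin{equation}\label{eq:sa}
 \sum_t \gamma_t M_tP_t=-1 ,
\end{equation}
where $\gamma_t>0$, each $M_t$ is a product of factors of the form $x$ or $1-x$, and each $P_t$ is an encoded axiom, $\pm(x^2-x)$, or $1$. The stronger system \emph{SAR} also has twin variables $\overline x$ and allows $P_t=\pm(1-x-\overline x)$. The size is the total number of monomials when each summand is expanded separately. We only use that this is at least the number of summands.

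\section{Upper and lower bounds in resolution}\label{sec:res}

We begin with the resolution part of Theorem~\ref{thm:main}, stated with explicit parameters. The two lemmas in its proof will be reused in the next section.

\begin{theorem}\label{thm:res}
For all $k\ge4$ and $m\ge2$ there is a $3$-CNF formula $G_{k,m}$ with $O(k^2m^2)$ variables and $O(k^3m^2)$ clauses such that:
\begin{enumerate}\itemsep=0pt
\item $G_{k,m}$ has a tree-like refutation of size $O((km)^k)$, width at most $2k+1$, and space at most $2k+3$;
\item if $k=3w+1$, every resolution refutation of $G_{k,m}$ has size at least $(m/8)^{w+1}$.
\end{enumerate}
\end{theorem}

\subsection{Definition of the formula}

There are $k$ pigeons and $h=k-1$ holes. Pigeon $i$ has $m$ \emph{copies} $(i,1),\dots,(i,m)$. The variable $r_v$ says that copy $v$ is selected, and $q_{v,j}$ says that $v$ sits in hole $j$. The formula claims that each pigeon has a selected copy, that each selected copy has a hole, and that selected copies of different pigeons never share a hole. With extension variables $y_{i,a}$, $z_{v,j}$, and $r_{v,v'}$, its clauses are
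\begin{subequations}
\begin{gather}
 y_{i,0},\qquad \overline y_{i,a-1}\lor r_{(i,a)}\lor y_{i,a},\qquad \overline y_{i,m},\label{eq:select}\\
 \overline r_v\lor z_{v,0},\qquad \overline z_{v,j-1}\lor q_{v,j}\lor z_{v,j},\qquad \overline r_v\lor\overline z_{v,h},\label{eq:hole}\\
 \overline r_v\lor\overline r_{v'}\lor r_{v,v'},\label{eq:pair}\\
 \overline r_{v,v'}\lor\overline q_{v,j}\lor\overline q_{v',j}.\label{eq:collide}
\end{gather}
\end{subequations}
Here $i\in[k]$, $a\in[m]$, $j\in[h]$, and $v,v'$ range over copies of different pigeons. This formula is $G_{k,m}$. The bounds on the numbers of variables and clauses are immediate.

\subsection{Proof of the upper bound}

As in~\cite{ALN16}, the refutation is an exhaustive search. A \emph{level-$t$ clause} is one of the form
\[
 \bigvee_{i=1}^{t}\bigl(\overline r_{v_i}\lor\overline q_{v_i,j_i}\bigr),
\]
where $v_i$ is a copy of pigeon $i$ and $j_i$ is a hole. We derive these clauses by downward induction on $t$. The level-$0$ clause is $\bot$.

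In a level-$k$ clause, two of the holes $j_i$ coincide. The clause is therefore a weakening of the resolvent of an axiom~\eqref{eq:pair} and an axiom~\eqref{eq:collide}, and is derivable in space $3$.

Now let $C$ have level $t-1$, and let $v$ be a copy of pigeon $t$. We \emph{sweep} along the chain~\eqref{eq:hole}, starting from $\overline r_v\lor z_{v,0}$. For $j=1,\dots,h$, resolve the current clause with $\overline z_{v,j-1}\lor q_{v,j}\lor z_{v,j}$, and then with a freshly derived level-$t$ clause $C\lor\overline r_v\lor\overline q_{v,j}$. This gives $C\lor\overline r_v\lor z_{v,j}$. At the end, resolving with $\overline r_v\lor\overline z_{v,h}$ gives $C\lor\overline r_v$. The same kind of sweep along the chain~\eqref{eq:select} for $i=t$, using freshly derived clauses $C\lor\overline r_{(t,a)}$, gives $C$.

No clause has more than $2(k-1)+3$ literals. Sweeps are nested to depth $2k$, and each holds one clause during a subderivation, so the space is at most $2k+3$. The recursion tree has $(mh)^k$ leaves, branches at every inner node, and costs $O(1)$ steps per node. This proves part~1 of Theorem~\ref{thm:res}.

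\subsection{Proof of the lower bound for resolution}

A \emph{placement} is a map $\alpha:[k]\to[h]$ from pigeons to holes. A function of placements \emph{ignores} pigeon $i$ if changing $\alpha(i)$ never changes its value, and otherwise it \emph{depends} on $i$.

A \emph{restriction} $\rho$ consists of one selected copy $(i,a_i)$ for each pigeon $i$ and one truth value $\beta_v$ for each copy $v$. In a random restriction all these choices are uniform and independent. Given $\rho$, each placement $\alpha$ determines a total truth assignment $\rho_\alpha$ as follows:
\begin{itemize}\itemsep=0pt
\item $r_v$ is true iff $v$ is selected, $r_{v,v'}$ is true iff both $v$ and $v'$ are, and $y_{i,a}$ is true iff $a<a_i$;
\item if $v$ is the selected copy of pigeon $i$, then $q_{v,j}$ is true iff $\alpha(i)=j$, and $z_{v,j}$ is true iff $\alpha(i)>j$;
\item if $v$ is not selected, then all $q_{v,j}$ and $z_{v,j}$ take the value $\beta_v$.
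\end{itemize}
By inspection, $\rho_\alpha$ always satisfies~\eqref{eq:select}--\eqref{eq:pair}. It falsifies~\eqref{eq:collide} exactly when $v$ and $v'$ are both selected and $\alpha$ puts both their pigeons in hole $j$.

For a clause $C$, let $f_C(\alpha)$ be $1$ if $\rho_\alpha$ falsifies $C$ and $0$ otherwise. Thus $f_\bot=1$, and
\begin{equation}\label{eq:axioms}
 \text{for an axiom $C$, $f_C$ is zero or the indicator of a collision $\alpha(i)=\alpha(i')=j$.}
\end{equation}
However wide $C$ is, the function $f_C$ is unlikely to depend on many pigeons.

\begin{lemma}\label{lem:restrict}
For any clause $C$ and a random restriction, the probability that $f_C$ depends on at least $\ell$ pigeons is at most $\binom k\ell m^{-\ell}$.
\end{lemma}

\begin{proof}
Say that $C$ \emph{mentions} the copy $v$ if it has a literal over some $q_{v,j}$ or $z_{v,j}$, and fix one such literal $\lambda_v$. Let $E_i$ be the event that the selected copy of pigeon $i$ is mentioned and that $\lambda_v$ is false for every other mentioned copy $v$ of $i$. If $E_i$ fails, then either no literal of $C$ is affected by $\alpha(i)$ or $f_C=0$, so $f_C$ ignores $i$. If $C$ mentions $t$ copies of $i$, then
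\[
 \Pr[E_i]=\frac tm\cdot2^{1-t}\le\frac1m .
\]
The events $E_i$ are independent, so a union bound over all sets of $\ell$ pigeons proves the lemma.
\end{proof}

Since $\binom{3w+1}{w+1}\le8^{w+1}$, another union bound gives the form that we will use.

\begin{corollary}\label{cor:restrict}
Let $k=3w+1$. Given fewer than $(m/8)^{w+1}$ clauses $C$, there is a restriction under which each $f_C$ depends on at most $w$ pigeons.
\end{corollary}

Call a real function $f$ of placements \emph{locally nonnegative} if there is a set $B$ of at most $h$ pigeons such that $f$ ignores all pigeons outside $B$, and $f(\alpha)\ge0$ whenever $\alpha$ is injective on $B$. The next lemma is essentially \cite[Lemma~1]{PZ22}, and we include its proof.

\begin{lemma}\label{lem:functional}
There is a linear functional $L$ on real functions of placements such that $L(1)=1$, and $L(f)\ge0$ for every locally nonnegative $f$.
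\end{lemma}

\begin{proof}
For $A\subsetneq[k]$, let $\mathbb E_Af$ be the average of $f$ over the placements that are injective on $A$. Put
\[
 L(f)=\sum_{A\subsetneq[k]}(-1)^{h-|A|}\,\mathbb E_Af .
\]
Suppose that $f$ ignores pigeon $i$. For $A\subsetneq[k]-i$ we have $\mathbb E_Af=\mathbb E_{A\cup\{i\}}f$, because every injection of $A$ leaves the same positive number of holes free for $i$. These terms cancel in pairs, leaving $L(f)=\mathbb E_{[k]-i}f$. This shows that $L(1)=1$, and the second claim follows by taking $i\notin B$.
\end{proof}

We can now prove part~2 of Theorem~\ref{thm:res}. Suppose that a refutation has fewer than $(m/8)^{w+1}$ clauses, and apply Corollary~\ref{cor:restrict} to them. We claim that $L(f_C)\le0$ for every clause $C$ in the refutation. If $C$ is an axiom, then $-f_C$ is locally nonnegative by~\eqref{eq:axioms}. If $C$ is inferred from $C'$ and $C''$ (with $C'=C''$ for a weakening), then $f_{C'}+f_{C''}-f_C$ is nonnegative everywhere by soundness, and it depends on at most $3w=h$ pigeons. Hence $L(f_C)\le L(f_{C'})+L(f_{C''})\le0$ by induction. But $L(f_\bot)=1$, a contradiction.

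\section{Algebraic and semialgebraic proof systems}\label{sec:alg}

Given a restriction $\rho$ and a polynomial $P$, let $P^\rho(\alpha)$ be the value of $P$ under $\rho_\alpha$. Truth values are coded as in the proof system at hand, and $\overline x$ gets the value opposite to $x$. The map $P\mapsto P^\rho$ respects sums and products and sends the logical axioms to zero. A PCR monomial, and likewise a multiplier $M_t$ in~\eqref{eq:sa}, equals $1$ if certain literals are all false and $0$ otherwise. Its image is therefore $f_C$, where $C$ is the clause consisting of these literals. So Corollary~\ref{cor:restrict} applies to monomials and multipliers too.

This is all that Sherali-Adams requires. For PCR we need one more ingredient.

\subsection{Low-degree combinations of collisions}

Fix a field $\mathbb F$. A \emph{pattern} is a partial map $\sigma$ from pigeons to holes, and its \emph{size} is the size of its domain. We write $[\sigma]$ for the $\mathbb F$-valued indicator function of the placements that extend $\sigma$. For a set $J$ of holes, a pattern is \emph{$J$-bad} if it is not injective or uses a hole outside $J$. For a set $A$ of pigeons and $e\ge0$, define
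\begin{align*}
 V_e(A)&=\operatorname{span}\{[\sigma]:\operatorname{dom}\sigma\subseteq A,\ |\sigma|\le e\},\\
 N_e(A,J)&=\operatorname{span}\{[\sigma]:\operatorname{dom}\sigma\subseteq A,\ |\sigma|\le e,\ \sigma\text{ is $J$-bad}\}.
\end{align*}
These functions ignore all pigeons outside $A$, so we can evaluate them on maps $A\to[h]$. A $(J-b)$-bad pattern is either $J$-bad or uses hole $b$. Hence, for $u\in A$, any hole $b$, and $e\ge1$,
\begin{equation}\label{eq:extend}
 [u\mapsto b]\cdot N_{e-1}(A-u,J-b)\subseteq N_e(A,J).
\end{equation}
Every function in $N_e(A,J)$ vanishes on all injections $A\to J$. The converse holds when there are $e$ holes to spare.

\begin{lemma}\label{lem:local}
Let $|J|\ge|A|+e$. If $f\in V_e(A)$ vanishes on all injections $A\to J$, then $f\in N_e(A,J)$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, for all $e$ and $J$ at once. If $A=\emptyset$ or $e=0$, then $f$ is constant, and it is zero because an injection $A\to J$ exists. Otherwise fix $i\in A$ and $j\in J$.

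\emph{Step 1: $f\in N_e(A,J-j)$.} Let $f|_b$ denote $f$ with pigeon $i$ fixed in hole $b$. Then
\[
 f=f|_j+\sum_{b\in[h]-j}[i\mapsto b]\cdot(f|_b-f|_j).
\]
Here $f|_j\in V_e(A-i)$. Also $f|_b-f|_j\in V_{e-1}(A-i)$, since patterns without $i$ cancel in the difference, while patterns with $i$ vanish or become smaller. We check that each summand lies in $N_e(A,J-j)$.
\begin{itemize}\itemsep=0pt
\item The function $f|_j$ vanishes on all injections $A-i\to J-j$, and $|J|-1\ge(|A|-1)+e$. By induction it lies in $N_e(A-i,J-j)$.
\item For $b\in J-j$, the difference $f|_b-f|_j$ vanishes on all injections $A-i\to J-j-b$, and $|J|-2\ge(|A|-1)+(e-1)$. By induction it lies in $N_{e-1}(A-i,J-j-b)$. Now apply~\eqref{eq:extend} with $J-j$ in place of $J$.
\item For $b\notin J$, every pattern containing $i\mapsto b$ is already $(J-j)$-bad.
\end{itemize}

\emph{Step 2: $f\in N_e(A,J)$.} A $(J-j)$-bad pattern is either $J$-bad or sends some pigeon to $j$. So by Step~1 we can write
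\[
 f=g+\sum_{u\in A}[u\mapsto j]\cdot g_u,\qquad g\in N_e(A,J),\quad g_u\in V_{e-1}(A-u).
\]
Fix $u$, take any injection $A-u\to J-j$, and extend it by $u\mapsto j$. At the resulting injection $A\to J$, the functions $f$ and $g$ vanish, and so does $[u'\mapsto j]$ for every $u'\ne u$. Hence $g_u$ vanishes there as well. By induction $g_u\in N_{e-1}(A-u,J-j)$, and~\eqref{eq:extend} completes the proof.
\end{proof}

We now pass from a few pigeons to all of them. Write $V_e=V_e([k])$ and $N_e=N_e([k],[h])$. Thus $N_e$ is spanned by the non-injective patterns of size at most $e$, and $N_0=\{0\}$.

\begin{lemma}\label{lem:global}
If $h\ge2e+1$, then $N_{e+1}\cap V_e\subseteq N_e$.
\end{lemma}

\begin{proof}
Let $f\in N_{e+1}\cap V_e$. Write $f=g+\sum_{|A|=e+1}g_A$, where $g\in N_e$ and $g_A$ is a combination of non-injective patterns with domain exactly $A$. Fix $A$, and in the identity
\[
 g_A=f-g-\sum_{B\ne A}g_B
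\]
put all pigeons outside $A$ in hole $1$. The left side does not change. The right side becomes a function in $V_e(A)$, because $f,g\in V_e$ and $|A\cap B|\le e$. So $g_A\in V_e(A)$. Since $g_A$ vanishes on all injections $A\to[h]$ and $h\ge|A|+e$, Lemma~\ref{lem:local} gives $g_A\in N_e$.
\end{proof}

\subsection{Size bounds for PCR and SAR refutations}

\begin{theorem}\label{thm:pcr}
For $k=3w+1$, every PCR refutation of $G_{k,m}$ over any field has size at least $(m/8)^{w+1}$.
\end{theorem}

\begin{proof}
Given a smaller refutation, apply Corollary~\ref{cor:restrict} to its monomials. A function depending on at most $w$ pigeons lies in $V_w$, so $P^\rho\in V_w$ for every line $P$.

We show by induction that $P^\rho\in N_w$ for every line. Since $h\ge2w+1$, by Lemma~\ref{lem:global} it is enough to show $P^\rho\in N_{w+1}$. Logical axioms are sent to zero, and encoded axioms are sent into $N_2\subseteq N_{w+1}$ by~\eqref{eq:axioms}. Linear combinations stay in $N_w$. Finally, for any variable $x$ the function $x^\rho$ depends on at most one pigeon, so it is a combination of functions $[i\mapsto j]$. Multiplying a non-injective pattern by $[i\mapsto j]$ gives zero or a non-injective pattern with at most one more pigeon. Hence $x^\rho\cdot N_w\subseteq N_{w+1}$.

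The last line now gives $1\in N_w$. As $1\in V_0$, applying Lemma~\ref{lem:global} for $e=w-1,\dots,0$ yields $1\in N_0=\{0\}$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sar}
For $k=3w+1$, every SAR refutation of $G_{k,m}$ has size at least $(m/8)^{w+1}$.
\end{theorem}

\begin{proof}
Given a smaller refutation~\eqref{eq:sa}, apply Corollary~\ref{cor:restrict} to its multipliers. Each $M_t^\rho$ is then nonnegative and depends on at most $w$ pigeons. Each $P_t$ involves variables of at most two pigeons, and $P_t^\rho(\alpha)\ge0$ whenever $\alpha$ is injective on those pigeons. Since $w+2\le3w=h$, every $M_t^\rho P_t^\rho$ is locally nonnegative. Applying the functional of Lemma~\ref{lem:functional} gives $-1=\sum_t\gamma_tL(M_t^\rho P_t^\rho)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=3w+1$, $m=\lceil\sqrt n/k\rceil+1$, and $F_{n,w}=G_{k,m}$. Since $w=O(n^c)$ with $c<1/2$, we have $km=O(\sqrt n)$ and $m=\Omega(n^{1/2-c})$. So the formula has $O(n)$ variables and $O(wn)$ clauses. The refutation in Theorem~\ref{thm:res} has size $n^{O(w)}$, width $O(w)$, and space $O(w)$. By Theorems~\ref{thm:res}, \ref{thm:pcr}, and~\ref{thm:sar}, every refutation in the three systems has size at least $(m/8)^{w+1}=n^{\Omega(w)}$.
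\end{proof}

\subsection{Sharper exponents}

The choice $k=3w+1$ let one threshold serve all three systems. Although Theorem~\ref{thm:main} does not need it, we record what the same lemmas give when each system has its own threshold.

\begin{proposition}\label{prop:sharp}
For $k\ge4$ and $m\ge2$, refuting $G_{k,m}$ takes size at least $m^k/2$ in resolution, $m^{\lfloor k/2\rfloor}/2^k$ in PCR, and $m^k/8$ in SAR.
\end{proposition}

\begin{proof}
For PCR, put $w=\lfloor k/2\rfloor-1$, so that $w\ge1$ and $h\ge2w+1$. Repeat the proof of Theorem~\ref{thm:pcr}, using Lemma~\ref{lem:restrict} with $\ell=w+1$ in place of Corollary~\ref{cor:restrict}.

For the other systems take $\ell=k$. Given fewer than $m^k$ clauses $D$, some restriction makes each $f_D$ ignore at least one pigeon. For these clauses $L(f_D)\ge0$, and
\begin{equation}\label{eq:weaken}
 \text{if $C\subseteq D$ and $L(f_C)\le0$, then $L(f_D)\le0$.}
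\end{equation}
This is clear if $f_D=0$. Otherwise $f_D\le f_C$ are indicators of nonempty product sets in $[h]^k$, so $f_C$ ignores every pigeon that $f_D$ ignores, and $f_C-f_D$ is locally nonnegative.

In resolution, let $D$ range over the conclusions of weakenings, and over $C\lor x$ and $C\lor\overline x$ for each $C$ obtained by resolving on $x$. Each such $D$ contains a premise, and $f_C=f_{C\lor x}+f_{C\lor\overline x}$. By~\eqref{eq:weaken} and induction $L(f_\bot)\le0$, a contradiction.

In SAR, split each summand of~\eqref{eq:sa} according to the truth values of the at most three variables underlying $P_t$. This writes its image as a combination of at most eight functions $f_D$, where a coefficient is negative only if $D$ contains an axiom. By~\eqref{eq:weaken}, $L$ is nonnegative on each summand, again a contradiction.
\end{proof}

For comparison, the bounds in the arXiv version of~\cite{ALN16}, for a pool of $n$ pigeons, are $\Omega(n^{\ell}/(4k\log n)^k)$ with $\ell=k-1$, $\lfloor k/2\rfloor$, and $k$, respectively. With $n=km$, the bounds above are at least as strong.

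\section{Concluding remarks}\label{sec:concl}

We have derived the theorem of~\cite{ALN16} from a product estimate, an alternating sum, and an induction on pigeons. Lemmas~\ref{lem:local} and~\ref{lem:global} never use that $k=h+1$, so they apply to any number of pigeons. It would be interesting to know whether an equally short induction works for other principles, such as the ordering principle, or for pigeonhole principles on sparse graphs. We make no claim about sums-of-squares, for which~\cite{LN15} uses different formulas.

\end{document}
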